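\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }
\newcommand{\stepend}{\hfill$\triangle$\par}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Ein}{\operatorname{Ein}}
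\newcommand{\inter}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}

\title{On Nonlanding Periodic Rays of Entire Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a transcendental entire function with a fixed dynamic ray that does not land, although every singular orbit converges to an attracting fixed point. In particular, the Douady--Hubbard theorem on the landing of periodic rays does not extend to arbitrary entire functions without escaping singular values. We also show that the singular values of such an example can tend to infinity as quickly as one likes.
\end{abstract}

\maketitle

\section{Introduction}

Much of the combinatorial theory of polynomial Julia sets rests on a theorem of Douady and Hubbard: if no critical point escapes to infinity, then every \emph{periodic ray} lands at a repelling or parabolic periodic point \cite{DH}, \cite[Theorem 18.10]{Milnor}. Other rays can behave badly, but the periodic ones can always be used to cut the Julia set into pieces.

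This article concerns the same statement for a transcendental entire function $f$. As in \cite{RempeSiegel,BeniniRempe}, a \emph{fixed ray} of $f$ is a continuous injective curve $\gamma\colon\R\to\C$ with
\[ f(\gamma(t))=\gamma(t+1)\quad\text{for all $t$},\qquad \gamma(t)\to\infty\quad\text{as $t\to+\infty$}. \]
A \emph{periodic ray} is a fixed ray of an iterate of $f$. The limit points of $\gamma(t)$ in $\Ch$ as $t\to-\infty$ form the \emph{accumulation set} of the ray, and the ray \emph{lands} if this set is a single point. The role of the critical values is now played by the set $S(f)$ of singular values.

Periodic rays are known to land when the union of all singular orbits is bounded; see \cite{SZ} for exponential maps, and \cite{RempeSiegel,Deniz,BeniniRempe} for the general case. For exponential maps, Rempe \cite{RempeLanding} showed that it is enough for the singular value not to escape. Further landing criteria can be found in \cite{RempeSiegel,PardoSimon}. These results suggest that the polynomial theorem might hold without any bound on the singular orbits. Indeed, Benini and Fagella \cite{BeniniFagella} record the expectation that a periodic ray of a transcendental map lands unless its orbit contains a singular value, and the question is also discussed in the final appendix of \cite{BeniniRempe}. To our knowledge, no entire function with a nonlanding periodic ray has been found. We show that such functions exist, even when each singular orbit is as tame as possible.

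\begin{thm}[A Nonlanding Periodic Ray]\label{thm:main}
There are a transcendental entire function $f$ and a fixed ray $\gamma$ of $f$ with the following properties.
\begin{enumerate}
\item The set $S(f)$ is discrete, and the orbit of every singular value converges to one of two attracting fixed points.
\item The ray $\gamma$ lies in the Julia set, and contains no singular values and no critical points.
\item The accumulation set of $\gamma$ contains both $\infty$ and a repelling fixed point. In particular, $\gamma$ does not land.
\end{enumerate}
\end{thm}

By the results quoted above, a function with these properties must have infinitely many singular values. However, it need not have many of them in any quantitative sense.

\begin{thm}[Sparse Singular Values]\label{thm:sparse}
Let $(R_k)_{k\geq1}$ be any sequence of positive numbers. The function in Theorem~\ref{thm:main} can be chosen such that, for every $k$, at most $k+3$ singular values have modulus less than $R_k$.
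\end{thm}

So the landing theorem for bounded postsingular sets is sharp in a strong sense. It fails if the singular orbits are only assumed to be bounded individually, and it cannot be rescued by requiring in addition that they are all attracted to fixed points and that $S(f)$ is sufficiently sparse.

We should be clear about the scope of these results. Our examples have infinite order and an unbounded set of singular values. The discussions in \cite{BeniniFagella,BeniniRempe} take place within the Eremenko--Lyubich class, where $S(f)$ is bounded, and we make no claim about that class. What we settle is the question for entire functions in general.

Nonlanding rays that are \emph{not} periodic are well known in the exponential family. Devaney \cite{Devaney} obtained an indecomposable continuum from the iterated preimages of the real axis under $e^z$. Nonlanding rays were then found by Schleicher (see \cite{RempeNonlanding}) and by Devaney and Jarque \cite{DevaneyJarque}, and Rempe \cite{RempeNonlanding} constructed them for all exponential maps whose singular value lies on a ray or is the landing point of one. Our construction is based on the idea behind these results, in the form given in \cite{RempeNonlanding}. A curve that ends at an asymptotic value pulls back to a curve that runs to infinity, nearby rays therefore make long excursions, and a limit of ever closer near misses does not land. In \cite{RempeNonlanding}, the map is fixed and the ray varies. We follow a single fixed ray and vary the map instead.

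\subsection*{Idea of the proof}
Suppose that a fixed ray passes very close to an asymptotic value $v$. One unit of time later, it makes a long excursion. We place a new asymptotic value at the far end of this excursion, by a modification of the map that is tiny on a large part of the plane. The ray then makes a still longer excursion, and so on. Throughout the process, we keep another backward orbit on the ray close to a repelling fixed point, so that the limiting ray oscillates between this point and infinity.

The difficulty is that the modification, although tiny, is far larger than the distance from $v$ to the ray. It would therefore destroy the very excursion that we wish to use. To prevent this, we tie $v$ to a point of an attracting basin that moves along with the ray. The ray cannot cross such a point, so the excursion survives over a whole disk of parameters. The inequalities of Harnack and Schwarz--Pick then give all the control we need. The same device takes care of the singular orbits.

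Some of the ingredients are familiar. The holomorphic dependence of periodic rays on a parameter is the basis of \cite{RempeLanding}. The transfer of points from the dynamical plane to the parameter plane is in the spirit of \cite{TanLei}, and entire functions have been built by successive distant modifications at least since \cite{EL}.

\subsection*{Organization of the article}
Section~\ref{sec:rays} introduces a model map and follows one of its rays under perturbation. In Section~\ref{sec:anchor}, we explain how a backward orbit on this ray is kept bounded, and Section~\ref{sec:adding} describes the modification that adds asymptotic values. Theorem~\ref{thm:main} is proved in Section~\ref{sec:existence}. Section~\ref{sec:sparse} contains the proof of Theorem~\ref{thm:sparse} and some questions.

\subsection*{Notation}
We write $D(z,r)$ for an open disk, $\D_r:=D(0,r)$, and $\HH^{\pm}:=\{z:\pm\re z>0\}$. The Julia set is denoted by $J(f)$. The set $S(f)$ is the closure of the set of critical and finite asymptotic values. Equivalently, its complement is the set of points having an evenly covered neighborhood. We use the standard inclusion
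\begin{equation}\label{eqn:composition}
S(f_1\circ f_2)\subset S(f_1)\cup\overline{f_1(S(f_2))}.
\end{equation}
The symbol $\blacksquare$ ends a proof, and $\triangle$ ends one step of a longer proof.

\section{The Model Map and Its Rays}\label{sec:rays}

\subsection*{The model map}
Set $c:=\pi/2$, and consider
\[ F(z):=\eta+c\exp(c\sinh z). \]
For $\eta=0$, the points $\pm ic$ are superattracting fixed points. Hence we can fix disjoint disks $D_{\pm}$ centered at $\pm ic$ and a small numb $\eta>0$ such that $F(\overline{D_{\pm}})\subset D_{\pm}$ and $\eta\pm ic\in D_{\pm}$. The map $F$ has period $2\pi i$, it omits $\eta$, and its critical values are $\eta\pm ic$. Furthermore,
\begin{equation}\label{eqn:model}
S(F)=\{\eta,\eta+ic,\eta-ic\}\quad\text{and}\quad F(i\R)=\{\eta+ce^{i\varphi}:|\varphi|\leq\pi/2\}.
\end{equation}

On the real axis, $F$ is an increas ing diffeomorphism onto $(\eta,\infty)$, with $F(x)>x$ for all $x$ and $F'(x)>2$ for $x\geq0$. So we can choose an increasing homeomorphism $\gamma_0\colon(-1,\infty)\to\R$ with
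\[ \gamma_0(0)=\eta\quad\text{and}\quad F(\gamma_0(t))=\gamma_0(t+1). \]
Thus the real axis is a ``broken'' fixed ray: it runs into the asymptotic value at time $0$, and reaches $-\infty$ at time $-1$. Note that
\begin{equation}\label{eqn:separation}
\gamma_0(t'+n)-\gamma_0(t+n)\to\infty\quad\text{as $n\to\infty$, whenever $t'>t$}.
\end{equation}
We fix $\tau\in(-1,0)$ with $\gamma_0(\tau)<0$, and $\theta\in(0,1)$ with $\gamma_0(-\theta)>0$. Then $\tau<-\theta<0<\tau+1$.

\subsection*{Perturbations}
For an entire function $P$, define
\[ \Psi_P(w):=w+P(e^{-w})\quad\text{and}\quad f_P:=\Psi_P\circ F. \]
Then $\Psi_P$ commutes with translation by $2\pi i$, the map $f_P$ has period $2\pi i$, and $f_0=F$. The space of all $P$ carries the topology of locally uniform convergence. If $P_n\to P$, then $\Psi_{P_n}\to\Psi_P$ uniformly on every right half-plane. A family $(P_{\lambda})$ is \emph{holomorphic} if $P_{\lambda}(u)$ is holomorphic in $(\lambda,u)$; for such a family, we write $f_{\lambda}$ in place of $f_{P_{\lambda}}$, and similarly for other objects.

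Set $\|P\|:=\max_{|u|\leq1}|P(u)|$. From now on, we assume that $\|P\|<1/10$. For large $t$, let $B_t:=D(\gamma_0(t),\gamma_0(t)/2)$.

\begin{lem}[Ray tails]\label{lem:tail}
There is $T>0$ such that, for every $P$, there are a branch $G_P$ of $f_P^{-1}$ and a curve $\gamma_P\colon[T,\infty)\to\C$ with the following properties for all $t\geq T$:
\begin{gather*}
G_P(B_{t+1})\subset D(\gamma_0(t),2)\subset B_t,\qquad |G_P'|\leq1/2\ \text{ on $B_t$},\\
G_P(\gamma_P(t+1))=\gamma_P(t),\qquad |\gamma_P(t)-\gamma_Q(t)|\leq2\|P-Q\|.
\end{gather*}
For $P=0$, this curve agrees with $\gamma_0$. Both $G_P$ and $\gamma_P(t)$ vary holomorphically in holomorphic families.
\end{lem}
\begin{proof}
We have $|\Psi_P-\id|\leq\|P\|$ on $\HH^+$. Hence $\Psi_P$ has an inverse branch on $\{\re w>2\}$ with $|\Psi_P^{-1}-\id|\leq\|P\|$, $|(\Psi_P^{-1})'|\leq2$ and $|\Psi_P^{-1}-\Psi_Q^{-1}|\leq2\|P-Q\|$. The branch
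\[ F^{-1}(w)=\operatorname{arsinh}\bigl(c^{-1}\Log((w-\eta)/c)\bigr) \]
has derivative $o(1/|w|)$ as $\re w\to+\infty$. So, on a fixed right half-plane, $G_P:=F^{-1}\circ\Psi_P^{-1}$ satisfies $|G_P'(w)|\leq1/|w|$ and $|G_P-G_Q|\leq\|P-Q\|$. This gives the first two properties when $T$ is large. Consequently
\[ \gamma_P(t):=\lim_{n\to\infty}G_P^n(\gamma_0(t+n)) \]
converges uniformly in $t$ and $P$, and has the remaining properties.
\end{proof}

We say that the ray of $P$ \emph{reaches} time $s$ if $\gamma_P$ has a continuous extension to $[s,\infty)$ that satisfies $f_P(\gamma_P(t))=\gamma_P(t+1)$ and contains no critical point of $f_P$. Such an extension is unique.

\begin{lem}[Extending the ray]\label{lem:extend}
Suppose that the ray of $P$ reaches time $s$.
\begin{enumerate}
\item[(a)] The curve $\gamma_P$ is injective, consists of escaping points, and lies in $J(f_P)$.
\item[(b)] The ray of every $Q$ near $P$ reaches $s$. It depends continuously on $Q$, uniformly on $[s,\infty)$, and holomorphically in holomorphic families.
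\item[(c)] If $\gamma_P([s,\infty))$ contains no singular value of $f_P$, then the ray reaches $s-1$.
\item[(d)] If $\gamma_P([s,\infty))$ contains no critical value and the ray does not reach $s-1$, then it reaches times $t\in(s-1,s)$ for which $|\re\gamma_P(t)|$ is arbitrarily large.
\end{enumerate}
\end{lem}
\begin{proof}
We have $f_P^n(\gamma_P(t))=\gamma_0(t+n)+O(1)$. So the points of the ray escape, and $\gamma_P$ is injective by \eqref{eqn:separation}. Suppose that $\gamma_P(t)$ is in the Fatou set. Then $f_P^n\to\infty$ uniformly on a disk around this point, where $\log|f_P^n|$ is positive and harmonic for large $n$. By Harnack's inequality,
\[ \log|\gamma_P(t'+n)|\,\big/\,\log|\gamma_P(t+n)| \]
is bounded in $n$ when $t'>t$ is close to $t$. But $\log|\gamma_P(t+n+1)|=\frac c2e^{\gamma_0(t+n)}+O(1)$, and likewise for $t'$, so this contradicts \eqref{eqn:separation}. This proves (a).

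Along a compact curve without critical points, the local inverse branches of $f_Q$ depend continuously on $Q$, and holomorphically in holomorphic families. Applying this finitely many times to the tail, we obtain (b). Part (c) is path lifting for the covering $f_P$ over $\C\setminus S(f_P)$.

In (d), the maximal extension is defined on an interval $(t_1,\infty)$ with $s-1\leq t_1<s$. Suppose that $\re\gamma_P(t_m)$ is bounded along a sequence $t_m\searrow t_1$. Then a subsequence of $\gamma_P(t_m)$ converges modulo $2\pi i$ to a preimage $z$ of $\gamma_P(t_1+1)$, and $z$ is not critical. Let $\phi$ be the local inverse branch with $\phi(\gamma_P(t_1+1))=z$. One of the branches $\phi+2\pi il$, $l\in\Z$, then extends the ray to $t_1$ and beyond. This is a contradiction.
\end{proof}

Let $\U$ be an open neighborhood of $0$ that is so small that the following hold for all $P\in\U$.
\begin{enumerate}
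\item[(U1)] $f_P(\overline{D_{\pm}})\subset D_{\pm}$ and $\Psi_P(\eta\pm ic)\in D_{\pm}\cap\HH^+$.
\item[(U2)] The ray reaches $\tau$. Moreover, $\gamma_P(\tau)\in\HH^-$, and $\gamma_P(t)\in\HH^+$ for $t\geq-\theta$.
\item[(U3)] $f_P(i\R)$ is contained in $\HH^+$ and is disjoint from $\gamma_P([\tau,\tau+1])$.
\end{enumerate}
These are open conditions, and they hold for $P=0$. For (U3), observe that the semicircle $F(i\R)$ meets the real axis only at $F(0)$, and that $\gamma_0(\tau+1)<F(0)$.

By (U1), each disk $D_{\pm}$ contains a fixed point of $f_P$ that attracts the whole disk. We call a point \emph{attracted} if its orbit enters $D_+\cup D_-$. This is an open condition on the point and on $P$, and it is invariant under translation by $2\pi i$. An attracted point never lies on the ray.

\subsection*{Attracted points near the ray}
The next lemma provides the points to which we will tie the asymptotic values. It is essential that they are defined on a set of parameters that does not shrink as they approach the ray.

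\begin{lem}[Companion points]\label{lem:companions}
Let $(P_{\lambda})$ be a holomorphic family in $\U$, defined near a compact set $M\subset\C^2$, whose rays reach time $t$. Let $\lambda_0\in M$ and $\alpha\in\R$. Then, for all large $n$, there is a holomorphic function $y_n$, defined near $M$, such that
\begin{enumerate}
\item[(a)] $y_n(\lambda)$ is attracted under $f_{\lambda}$;
\item[(b)] $y_n(\lambda)\to\gamma_{\lambda}(t)$ uniformly on $M$;
\item[(c)] $y_n(\lambda_0)-\gamma_{\lambda_0}(t)$ is nonzero, and its argument is within $\pi/3$ of $\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $N\geq0$ with $t+N\geq T$. By compactness, there is $\delta>0$ such that the branch $\phi_{\lambda}$ of $f_{\lambda}^{-N}$ taking $\gamma_{\lambda}(t+N)$ to $\gamma_{\lambda}(t)$ is defined on $D(\gamma_{\lambda}(t+N),\delta)$, with uniformly bounded derivative, for all $\lambda$ near $M$. By Lemma~\ref{lem:tail}, for large $n$ the map
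\[ \Phi_{n,\lambda}:=\phi_{\lambda}\circ G_{\lambda}^{n-N} \]
is a univalent branch of $f_{\lambda}^{-n}$ on $B_{t+n}$. It takes $\gamma_{\lambda}(t+n)$ to $\gamma_{\lambda}(t)$, and the diameter of its image tends to zero uniformly in $\lambda$.

Consider the set
\[ Z:=\{\operatorname{arcosh}(4m+1)+i\pi/2+2\pi il:\ m\geq1,\ l\in\Z\}. \]
We have $F(Z)=\{\eta+ic\}$, so by (U1) the points of $Z$ are attracted for every $P\in\U$. Every disk of radius $4$ sufficiently far to the right meets $Z$. Put $z_n:=\gamma_{\lambda_0}(t+n)$ and $\alpha_n:=\alpha-\arg\Phi_{n,\lambda_0}'(z_n)$, choose $b_n\in Z\cap D(z_n+8e^{i\alpha_n},4)$, and set
\[ y_n(\lambda):=\Phi_{n,\lambda}(b_n). \]
Then (a) and (b) hold. The argument of $b_n-z_n$ is within $\pi/6$ of $\alpha_n$. Since $|b_n-z_n|\leq12$ and the radius of $B_{t+n}$ tends to infinity, Koebe's distortion theorem gives
\[ y_n(\lambda_0)-\gamma_{\lambda_0}(t)=(1+o(1))\,\Phi_{n,\lambda_0}'(z_n)\,(b_n-z_n), \]
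and (c) follows.
\end{proof}

\section{Anchoring the Ray}\label{sec:anchor}

We begin by observing that the ray, once it has entered the left half-plane, never leaves it again.

\begin{lem}[Confinement]\label{lem:left}
If $P\in\U$ and the ray of $P$ reaches a time $s\leq\tau$, then $\gamma_P([s,\tau])\subset\HH^-$.
\end{lem}
\begin{proof}
Otherwise, by (U2), there is a largest $t<\tau$ with $\gamma_P(t)\in i\R$. By (U3), we have $\gamma_P(t+1)\in\HH^+$. Since $\gamma_P((t,\tau])\subset\HH^-$, it follows that $t+1\in(\tau,\tau+1)$. This contradicts the second part of (U3).
\end{proof}

Next we move the asymptotic value of $F$ off the real axis. For the constant function $P\equiv a$, we have $f_a=F+a$.

\begin{lem}[The first near miss]\label{lem:first}
The function $a\mapsto\eta+a-\gamma_a(0)$ has a simple zero at $a=0$. Moreover, there is a branch $g$ of $F^{-1}$ on $L:=\{\re w<\eta\}$, with $g(L)\subset\HH^-$, such that the following holds. For all sufficiently small $a$ with $\im a<0$, the ray of $a$ reaches $\tau-1$, and
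\[ \gamma_a(\tau-1)=g(\gamma_a(\tau)-a). \]
\end{lem}
\begin{proof}
Let $\dot\gamma(t)$ be the derivative of $\gamma_a(t)$ with respect to $a$ at $a=0$. It is bounded for $t\geq T$ by Lemma~\ref{lem:tail}, and it satisfies $F'(\gamma_0(t))\dot\gamma(t)+1=\dot\gamma(t+1)$. Hence
\[ \dot\gamma(0)=-\sum_{n\geq1}\frac{1}{(F^n)'(\eta)}<0, \]
which proves the first claim.

If $a$ is small and $\eta+a=\gamma_a(t)$ for some $t\geq\tau$, then $t$ is close to $0$. For such $t$, the function $a\mapsto\eta+a-\gamma_a(t)$ is univalent on a fixed disk around $0$. It also commutes with complex conjugation, so its zero is real. Therefore, for small nonreal $a$, the curve $\gamma_a([\tau,\infty))$ avoids $\eta+a$. The other two singular values are attracted, so the ray reaches $\tau-1$.

The point $\gamma_a(\tau-1)$ is a preimage under $F$ of $\gamma_a(\tau)-a\in L$, and $L$ is evenly covered by \eqref{eqn:model}. By continuity, this preimage is given by one and the same branch $g$ for all $a$ in a small lower half-disk. Since $F(i\R)\cap L=\emptyset$, the connected set $g(L)$ does not meet $i\R$. It contains $\gamma_a(\tau-1)\in\HH^-$, and hence lies in $\HH^-$.
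\end{proof}

For some $m\in\Z$, the branch $g$ satisfies
\[ \sinh g(w)=c^{-1}\Log((\eta-w)/c)+(4m+2)i. \]
So $\im\sinh g$ does not vanish, and hence $\im g$ is bounded. We also see that $|\re g(w)|=O(\log|w|)$ as $w\to\infty$ in $\overline{\HH^-}$. We can therefore fix a large closed half-disk
\[ \Delta:=\{z:\re z\leq0,\ |z|\leq R\} \]
with $g(\Delta)\subset\inter\Delta$ and $\gamma_0(\tau)\in\inter\Delta$. After shrinking $\U$, we may assume the following for all $P\in\U$.
\begin{enumerate}
\item[(U4)] The branch $g_P:=g\circ\Psi_P^{-1}$ of $f_P^{-1}$, where $\Psi_P^{-1}$ is close to the identity, is defined near $\Delta$ and depends continuously on $P$. Furthermore, $g_P(\Delta)\subset\inter\Delta$ and $\gamma_P(\tau)\in\inter\Delta$.
\end{enumerate}
By the Schwarz lemma, all orbits of $g_P$ in $\Delta$ converge to a repelling fixed point of $f_P$.

\begin{defn}[Anchored rays]
Let $P\in\U$ and $k\geq0$. The ray of $P$ is \emph{anchored to depth $k$} if it reaches $\tau-k$ and $\gamma_P(\tau-j)=g_P^j(\gamma_P(\tau))$ for $0\leq j\leq k$.
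\end{defn}

Between two visits to $\Delta$, the ray may wind around singular values, so being anchored is a real restriction. We have two ways of verifying it.

\begin{lem}[Persistence of anchors]\label{lem:anchor}\mbox{}
\begin{enumerate}
\item[(a)] Suppose that all rays of a connected subset of $\U$ reach $\tau-k$. If one of them is anchored to depth $k$, then so are all.
\item[(b)] Suppose that the ray of $P\in\U$ is anchored to depth $k\geq1$. Suppose also that, for every $s\in S(f_P)$, there is $j\in\{0,\dots,k-1\}$ with $f_P^j(s)\in\HH^+$. Then the ray is anchored to depth $k+1$.
\end{enumerate}
\end{lem}
\begin{proof}
If the rays are anchored to depth $j<k$, then $\gamma_P(\tau-j-1)$ and $g_P(\gamma_P(\tau-j))$ are noncritical preimages of the same point, and both depend continuously on $P$. So the set where they agree is open and closed, and (a) follows by induction.

For (b), we omit the index $P$ from $f$, $\gamma$ and $g$, and set $z_j:=\gamma(\tau-j)$. Let $I\subset\inter\Delta$ be the straight segment between $z_0$ and $z_1$. For $1\leq j\leq k$, the closed curve
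\[ \Lambda_j:=\gamma([\tau-j,\tau-j+1])\cup g^{j-1}(I) \]
lies in $\HH^-$, by Lemma~\ref{lem:left} and (U4). Let $K_j\subset\HH^-$ be the union of $\Lambda_j$ and its bounded complementary components. Since $f(\Lambda_{j+1})=\Lambda_j$ and $f$ is an open map of the plane, we have $f(K_{j+1})\subset K_j$. Thus $f^j(K_k)\subset\HH^-$ for $0\leq j\leq k-1$, and so $K_k$ contains no singular value.

The continuum $K_k$ does not separate the plane, so it has a simply connected neighborhood without singular values. On this neighborhood, there is a branch $\phi$ of $f^{-1}$ with $\phi(z_{k-1})=z_k$. It extends the ray to time $\tau-k-1$, and it agrees with $g$ along $g^{k-1}(I)$. Hence $\gamma(\tau-k-1)=\phi(z_k)=g(z_k)$.
\end{proof}

\section{Adding Asymptotic Values}\label{sec:adding}

Consider the entire function $\Ein(u):=\int_0^u(1-e^{-s})\,ds/s$. Let $C$ denote Euler's constant, and set $\kappa:=e^{-C}$. We use two classical facts about the exponential integral $E_1$, which is given by $E_1(u)=\int_u^{\infty}e^{-s}\,ds/s$ for $u>0$; see \cite[\S6.2 and \S6.12]{DLMF}. For $|\arg u|\leq\pi$, we have
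\begin{equation}\label{eqn:expint}
\Ein(u)=E_1(u)+\log u+C\quad\text{and}\quad E_1(u)=\frac{e^{-u}}{u}\bigl(1+O(1/u)\bigr)\ \text{ as $u\to\infty$}.
\end{equation}

For $\eps\in\C$, define
\[ \psi_{\eps}(w):=w+\Ein(\kappa\eps e^{-w}). \]
Then $\psi_0=\id$, and $\psi_{\eps}\circ\Psi_P=\Psi_Q$, where
\[ Q(u)=P(u)+\Ein\bigl(\kappa\eps ue^{-P(u)}\bigr). \]
So postcomposition with $\psi_{\eps}$ is a holomorphic perturbation of the kind considered above.

\begin{lem}[Singular values of $\psi_{\eps}$]\label{lem:psi}
For $\eps\neq0$, the map $\psi_{\eps}$ has no critical points, and $S(\psi_{\eps})\subset\{v:e^v=\eps\}$. The map $\psi_1$ takes $\R$ increasingly onto $(0,\infty)$.
\end{lem}
\begin{proof}
Since $\psi_{e^{\rho}}(w)=\rho+\psi_1(w-\rho)$, we may assume that $\eps=1$. Write $u=\kappa e^{-w}$. Then $\psi_1'(w)=e^{-u}\neq0$. By \eqref{eqn:expint},
\[ \psi_1(w)=2\pi im+E_1(u)\qquad\text{if $|\im w-2\pi m|\leq\pi$}, \]
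which proves the final claim.

Suppose that $\psi_1\to\zeta\in\C$ along a curve tending to infinity. As $\psi_1-\id$ is bounded on every right half-plane, $\re w\to-\infty$ along this curve. Each line $\{\im w=2\pi m\}$ is mapped into itself, so the curve meets only finitely many of these lines, and $\im w$ is bounded. On each line $\{\im w=(2m+1)\pi\}$, we have $\psi_1\to\infty$ as $\re w\to-\infty$. Hence the curve eventually stays in a single strip $\{|\im w-2\pi m|<\pi\}$, and $E_1(u)\to\zeta-2\pi im$. If this limit were nonzero, then $u+\log u$ would converge by \eqref{eqn:expint}, which is impossible because $u\to\infty$. So $\zeta=2\pi im$.
\end{proof}

The new singular values lie on the line $\{\re v=\log|\eps|\}$. If the ray extends well to the left of this line, then it has to break for some parameter.

\begin{lem}[Forced breaking]\label{lem:break}
Let $f_{\eps}=\psi_{\eps}\circ\tilde f_{\eps}$, $\eps\in\D_r$, come from a holomorphic family in $\U$, where $(\tilde f_{\eps})$ is a holomorphic family of entire functions. Suppose that all rays reach time $t$, that $0<\eps_1<r$, and that
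\[ |e^{\gamma_{\eps}(t)}|\leq\eps_1/2\qquad\text{for $|\eps|\leq\eps_1$}. \]
Then there is $\eps$ with $|\eps|\leq\eps_1$ whose ray does not reach $t-1$.
\end{lem}
\begin{proof}
Suppose not. Then $\xi(\eps):=\tilde f_{\eps}(\gamma_{\eps}(t-1))$ is continuous for $|\eps|\leq\eps_1$, and $\psi_{\eps}(\xi(\eps))=\gamma_{\eps}(t)$. Setting $u(\eps):=\eps e^{-\xi(\eps)}$ and $h(u):=u\exp(-\Ein(\kappa u))$, we obtain
\[ h(u(\eps))=\eps e^{-\gamma_{\eps}(t)}. \]
The right-hand side has a single simple zero, and its modulus is at least $2$ when $|\eps|=\eps_1$. By Rouch\'e's theorem, it takes every value in $\D_2$ exactly once in $\D_{\eps_1}$. So there is a path $\eps(s)$, $0\leq s\leq1$, with $\eps(0)=0$ and $h(u(\eps(s)))=s$.

On the other hand, $h(e^{-w})=\exp(-\psi_1(w))$. So $h$ maps $[0,\infty)$ onto $[0,1)$, with nonvanishing derivative. Since $u(\eps(0))=0$, uniqueness of lifts shows that $u(\eps(s))\to+\infty$ as $s\to1$. This contradicts the continuity of $u$.
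\end{proof}

\section{Existence of Nonlanding Periodic Rays}\label{sec:existence}

We now describe the situation that is reproduced at each step of the construction.

\begin{defn}[Collisions]\label{defn:collision}
A \emph{collision of depth $k\geq0$} consists of a holomorphic family $(P_a)_{a\in A}$ in $\U$ over a disk $A$ with center $a^*$, holomorphic functions $v_0,\dots,v_k\colon A\to\C$, a time
\[ t^*\in(-k-\theta,\,-k+\tau+1), \]
and an open disk or half-plane $\Omega$ with $a^*\in\partial\Omega$, such that the following hold for all $a\in A$.
\begin{enumerate}
\item[(C1)] $\Psi_a$ has no critical points, $S(\Psi_a)\subset\{v_1(a),\dots,v_k(a)\}+2\pi i\Z$, and $v_0(a)=\Psi_a(\eta)$.
\item[(C2)] For $j<k$, the point $v_j(a)$ is attracted, and $f_a^j(v_j(a))\in\HH^+$.
\item[(C3)] The ray of $a$ is anchored to depth $k$. If $a\in\Omega$, then it is anchored to depth $k+1$.
\item[(C4)] The function $a\mapsto v_k(a)-\gamma_a(t^*)$ has a simple zero at $a^*$, and the ray of $a^*$ does not reach $\tau-k-1$.
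\end{enumerate}
\end{defn}

By (C1) and \eqref{eqn:composition},
\begin{equation}\label{eqn:singular}
S(f_a)\subset\{\Psi_a(\eta+ic),\Psi_a(\eta-ic)\}\cup\bigl(\{v_0(a),\dots,v_k(a)\}+2\pi i\Z\bigr).
\end{equation}
The first two points are the only critical values; by (U1), they are attracted and lie in $\HH^+$.

Lemma~\ref{lem:first} shows that there is a collision of depth $0$. Indeed, take $P_a\equiv a$, $a^*=0$, $v_0(a)=\eta+a$ and $t^*=0$, and let $\Omega$ be the lower half-plane. The ray of $a^*$ does not reach $\tau-1$ because $F$ omits $\eta=\gamma_0(0)$.

\begin{prop}[From one collision to the next]\label{prop:step}
Given a collision of depth $k$, there is a collision of depth $k+1$. Moreover, let $P,v_0,\dots,v_k$ and $\hat P,\hat v_0,\dots,\hat v_{k+1}$ be the values of the old and new data at the respective centers. Then we can arrange simultaneously that
\begin{enumerate}
\item[(a)] $\hat P$ is arbitrarily close to $P$, and $\hat v_j$ is arbitrarily close to $v_j$ for $j\leq k$;
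\item[(b)] $\re\hat v_{k+1}$ is less than any given number;
\item[(c)] $f_{\hat P}(\hat v_{k+1})$ is arbitrarily close to $v_k$.
\end{enumerate}
\end{prop}
\begin{proof}
We consider the two-parameter family
\[ f_{a,\eps}:=\psi_{\eps}\circ f_a,\qquad v_j(a,\eps):=\psi_{\eps}(v_j(a))\quad(0\leq j\leq k), \]
and denote its rays by $\gamma_{a,\eps}$. Choose $d>0$, as small as we like, such that
\[ [t^*-d,t^*+d]\subset(-k-\theta,\,-k+\tau+1). \]

\step{Step 1: Choice of a bidisk.}
The curve $\gamma_{a^*}([\tau-k,\infty))$ meets $S(f_{a^*})$ at no time other than $t^*$. Indeed, by \eqref{eqn:singular} and (C2), a singular value $\gamma_{a^*}(t)$ must belong to $v_k(a^*)+2\pi i\Z$. Then $\gamma_{a^*}(t+1)=\gamma_{a^*}(t^*+1)$ by periodicity, and $t=t^*$ by injectivity. This has two consequences. Firstly, the ray of $a^*$ reaches $t^*+d-1$, which is less than $\tau-k$. Secondly, the curve $\gamma_{a^*}|_{[\tau-k,t^*-d]}$ has a lift under $f_{a^*}$ that starts at $g_{a^*}(\gamma_{a^*}(\tau-k))$ and contains no critical points. Both properties persist under perturbation. We denote the corresponding lift for $f_{a,\eps}$ by $\sigma_{a,\eps}$.

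Also note that $f_{a^*}^k(v_k(a^*))=\gamma_{a^*}(t^*+k)\in\HH^+$, by (U2). Hence we can shrink $A$, and then choose $r\in(0,1)$, such that the following hold for all $(a,\eps)$ in a neighborhood of $M:=\overline A\times\overline{\D_r}$.
\begin{enumerate}
\item[(i)] The map $f_{a,\eps}$ comes from an element of $\U$. Its ray reaches $t^*+d-1$, and is anchored to depth $k$ (by Lemma~\ref{lem:anchor}(a)).
\item[(ii)] $v_j(a,\eps)$ is attracted for $j<k$, and $f_{a,\eps}^j(v_j(a,\eps))\in\HH^+$ for $j\leq k$.
\item[(iii)] The curves $\gamma_{a,\eps}([t^*+d-1,\infty))$ and $\sigma_{a,\eps}$ lie in $\{\re z>\log r\}$.
\end{enumerate}
Let $\Theta(a,\eps):=v_k(a,\eps)-\gamma_{a,\eps}(t^*)$. By (C4), we may also assume that
\begin{enumerate}
\item[(iv)] $a^*$ is the only zero of $\Theta(\cdot,0)$ in $\overline A$, and $|\Theta(a,\eps)-\Theta(a,0)|<\mu/2$ on $\partial A\times\overline{\D_r}$, where $\mu:=\min_{\partial A}|\Theta(\cdot,0)|$.
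\end{enumerate}
The bidisk $M$ can be taken arbitrarily small. Finally, fix $\eps_1\in(0,r/2)$ such that
\begin{equation}\label{eqn:eps1}
3|\eps|\cdot\bigl|\log|\eps|\bigr|<r\qquad\text{for $0<|\eps|\leq\eps_1$}.
\end{equation}
\stepend

\step{Step 2: Tying $v_k$ to a companion point.}
Let $\beta\neq0$ be the derivative of $\Theta(\cdot,0)$ at $a^*$. Choose $\alpha$ such that $e^{i\alpha}/\beta$ points in the direction of the inner normal of $\Omega$ at $a^*$. Apply Lemma~\ref{lem:companions} on $M$, with $t=t^*$ and $\lambda_0=(a^*,0)$, and set
\[ \delta_n(a,\eps):=y_n(a,\eps)-\gamma_{a,\eps}(t^*). \]
Then $\delta_n\to0$ uniformly on $M$. The equation
\[ v_k(a,\eps)=y_n(a,\eps) \]
is equivalent to $\Theta=\delta_n$. For large $n$, by (iv) and Rouch\'e's theorem, it has a unique solution $a=a_n(\eps)\in A$ for each $\eps\in\D_r$. This solution is simple, and hence holomorphic in $\eps$. Moreover, $a_n(0)\to a^*$.

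By Cauchy's estimate, the derivative of $\delta_n(\cdot,0)$ tends to zero uniformly near $a^*$. Therefore
\[ (\beta+o(1))\,(a_n(0)-a^*)=\delta_n(a^*,0). \]
By Lemma~\ref{lem:companions}(c), $a_n(0)$ approaches $a^*$ nontangentially from within $\Omega$. So $a_n(0)\in\Omega$ for large $n$.

By (C4), Lemma~\ref{lem:extend}(d) and Lemma~\ref{lem:left}, the ray of $a^*$ reaches a time $t_1\in(\tau-k-1,\tau-k)$ with $\re\gamma_{a^*}(t_1)<3\log(\eps_1/2)$. By Lemma~\ref{lem:extend}(b), we can fix $n$ so large that $a_n(0)\in\Omega$ and
\begin{equation}\label{eqn:excursion}
\re\gamma_{a_n(0)}(t_1)<3\log(\eps_1/2).
\end{equation}
From now on, we work with the one-parameter family
\[ \hat f_{\eps}:=f_{a_n(\eps),\eps},\qquad\hat v_j(\eps):=v_j(a_n(\eps),\eps)\qquad(\eps\in\D_r), \]
whose rays we denote by $\hat\gamma_{\eps}$.
\stepend

\step{Step 3: The excursion survives on all of $\D_r$.}
By Lemma~\ref{lem:psi}, \eqref{eqn:composition} and \eqref{eqn:singular}, there are two kinds of singular values of $\hat f_{\eps}$. The \emph{old} ones are the two critical values and points of $\hat v_j(\eps)+2\pi i\Z$ with $j\leq k$. All of these are attracted, by (U1), (ii) and the choice of $a_n$. The \emph{new} ones satisfy $e^v=\eps$, so their real part is less than $\log r$. By (iii), the curve $\hat\gamma_{\eps}([\tau-k,\infty))$ thus contains no singular value at all. So the ray reaches $\tau-k-1$ for every $\eps\in\D_r$.

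For $\eps=0$, it is anchored to depth $k+1$, because $a_n(0)\in\Omega$. By Lemma~\ref{lem:anchor}(a), the same holds for all $\eps\in\D_r$. In particular, $\hat\gamma_{\eps}(t-1)=\sigma_{a_n(\eps),\eps}(t)$ for $\tau-k\leq t\leq t^*-d$. Using (iii) again, we see that
\begin{equation}\label{eqn:window}
\re\hat\gamma_{\eps}(t)>\log r\qquad\text{whenever $t\geq\tau-k-1$ and $|t+1-t^*|\geq d$}.
\end{equation}
By Lemma~\ref{lem:left}, the harmonic function $-\re\hat\gamma_{\eps}(t_1)$ is positive on $\D_r$. So \eqref{eqn:excursion} and Harnack's inequality give
\begin{equation}\label{eqn:deep}
|e^{\hat\gamma_{\eps}(t_1)}|\leq\eps_1/2\qquad\text{for $|\eps|\leq r/2$}.
\end{equation}
\stepend

\step{Step 4: The new collision.}
For $\eps=0$, there are no new singular values. So, by (U1) and (ii), every singular value visits $\HH^+$ within $k$ steps. By Lemma~\ref{lem:anchor}(b), the ray $\hat\gamma_0$ is anchored to depth $k+2$.

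On the other hand, by \eqref{eqn:deep} and Lemma~\ref{lem:break}, there is a parameter in $\overline{\D_{\eps_1}}$ whose ray does not reach $t_1-1$, and hence does not reach $\tau-k-2$. The set of parameters whose ray does not reach $\tau-k-2$ is closed and does not contain $0$. Let $\eps^*$ be an element of least modulus; then $0<|\eps^*|\leq\eps_1$. By Lemma~\ref{lem:anchor}(a), the ray is anchored to depth $k+2$ throughout the disk $\hat\Omega:=\D_{|\eps^*|}$.

By Lemma~\ref{lem:extend}(c), the curve $\hat\gamma_{\eps^*}([\tau-k-1,\infty))$ contains a singular value, which must be new. So there is a time $\hat t$ with $\exp(\hat\gamma_{\eps^*}(\hat t))=\eps^*$. By \eqref{eqn:window},
\begin{equation}\label{eqn:time}
|\hat t+1-t^*|<d,\quad\text{and hence}\quad\hat t\in(-k-1-\theta,\,-k+\tau).
\end{equation}
Let $\hat A\subset\D_r\setminus\{0\}$ be a disk centered at $\eps^*$. Let $\hat v_{k+1}$ be the branch of $\log\eps$ on $\hat A$ with $\hat v_{k+1}(\eps^*)=\hat\gamma_{\eps^*}(\hat t)$.

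It remains to check that the zero in (C4) is simple. By Lemma~\ref{lem:left}, the function $\omega(\eps):=\hat\gamma_{\eps}(\hat t)$ maps $\D_r$ into $\HH^-$. The Schwarz--Pick inequality and \eqref{eqn:eps1} yield
\[ |\omega'(\eps^*)|\leq\frac{2r\,|\re\omega(\eps^*)|}{r^2-|\eps^*|^2}\leq\frac{3\bigl|\log|\eps^*|\bigr|}{r}<\frac{1}{|\eps^*|}=|\hat v_{k+1}'(\eps^*)|. \]
So the family $(\hat f_{\eps})_{\eps\in\hat A}$, together with $\hat v_0,\dots,\hat v_{k+1}$, $\hat t$ and $\hat\Omega$, is a collision of depth $k+1$. Here (C1) follows from Lemma~\ref{lem:psi} and \eqref{eqn:composition}, and (C2) from (ii) and the choice of $a_n$.
\stepend

\medskip
Finally, (a) and (b) hold when $M$ is small enough. Since $\hat f_{\eps^*}(\hat v_{k+1}(\eps^*))=\hat\gamma_{\eps^*}(\hat t+1)$ and $v_k(a^*)=\gamma_{a^*}(t^*)$, claim (c) follows from \eqref{eqn:time} when $d$ and $M$ are small enough.
\end{proof}

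To pass to the limit, we need to know that no unexpected singular values appear.

\begin{lem}[Singular values of a limit]\label{lem:limit}
Suppose that entire functions $\Psi_k$ converge locally uniformly to a nonconstant function $\Psi$. If an open disk $B$ is disjoint from $S(\Psi_k)$ for all large $k$, then it is disjoint from $S(\Psi)$.
\end{lem}
\begin{proof}
Let $w=\Psi(z)\in B$. By Hurwitz's theorem, there are $z_k\to z$ with $\Psi_k(z_k)=w$. Let $\phi_k$ be the branch of $\Psi_k^{-1}$ on $B$ with $\phi_k(w)=z_k$. The derivatives $\phi_k'(w)$ are bounded. Otherwise, by Koebe's $1/4$-theorem, the images $\phi_k(B)$ would contain arbitrarily large disks around $z_k$, and $\Psi$ would be bounded. So the univalent maps $\phi_k$ form a normal family, and any limit function is a branch of $\Psi^{-1}$ on $B$ taking $w$ to $z$. Hence $B$ is evenly covered by $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
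Starting with the collision of depth $0$, apply Proposition~\ref{prop:step} repeatedly. Let $P_k$ and $v_0^k,\dots,v_k^k$ be the data at the center of the $k$-th collision, and let $t_k$ be its time. Thus
\[ \gamma_{P_k}(t_k)=v_k^k\quad\text{and}\quad t_k\to-\infty. \]
We arrange that $\re v_k^k<-k$ for $k\geq1$. At each stage, only finitely many open conditions need to be preserved. So, by Proposition~\ref{prop:step}(a) and Lemma~\ref{lem:extend}(b), we can make the successive changes so small that the following hold.
\begin{itemize}
\item The sequence $P_k$ converges to some $P\in\U$.
\item For each $j$, the points $v_j^k$ converge, as $k\to\infty$, to a point $v_j$ that is attracted under $f:=f_P$. (Recall that $v_j^k$ is attracted once $k>j$.)
\item For all $k\geq j$, we have $|v_j^k-v_j^j|\leq1$ and $|\gamma_{P_k}(t_j)-v_j^j|\leq1$.
\end{itemize}

The set $V:=\{v_1,v_2,\dots\}+2\pi i\Z$ is closed and discrete, since $\re v_j\to-\infty$. By (C1), a closed disk that is disjoint from $V$ is disjoint from $S(\Psi_{P_k})$ for large $k$. So Lemma~\ref{lem:limit} shows that
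\begin{equation}\label{eqn:final}
S(\Psi_P)\subset V,\quad\text{and thus}\quad S(f)\subset V\cup\{v_0,\Psi_P(\eta+ic),\Psi_P(\eta-ic)\}.
\end{equation}
Hence $S(f)$ is discrete, and all singular values are attracted. This proves (1).

In particular, no singular value lies on the ray of $P$. By Lemma~\ref{lem:extend}, this ray therefore reaches all times, and $\gamma:=\gamma_P$ is a fixed ray that satisfies (2). As $\gamma_0(t+1)$ grows faster than any power of $\gamma_0(t)$, the function $f$ is transcendental.

By Lemma~\ref{lem:extend}(b), $\gamma_{P_k}(t)\to\gamma(t)$ for every $t$. Therefore
\[ \re\gamma(t_j)\leq-j+1\qquad(j\geq1), \]
so $\gamma$ accumulates at $\infty$. For the same reason, $\gamma$ is anchored to every depth. Hence
\[ \gamma(\tau-j)=g_P^j(\gamma(\tau)) \]
converges to a repelling fixed point of $f$ as $j\to\infty$. This proves (3).
\end{proof}

\section{Entire Functions with Sparse Singular Values}\label{sec:sparse}

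The function constructed above has an entire row of possible singular values at each stage. Since $F$ has period $2\pi i$, each row collapses to a single point if we compose the two factors of $f$ in the opposite order.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We may assume that $R_k$ increases to infinity. We repeat the proof of Theorem~\ref{thm:main} with some additional requirements. For $j\geq2$, let
\[ M_j:=\sup_{\re w\geq-R_j}|\Psi_{P_{j-2}}(w)-w|, \]
which is finite, and is known once the collision of depth $j-2$ has been chosen. Using Proposition~\ref{prop:step}, we arrange that
\[ \re v_{j-1}^{j-1}<-R_j-M_j-3\quad\text{and}\quad|f_{P_j}(v_j^j)-v_{j-1}^{j-1}|<1. \]
We also make the changes so small that the limit $\Psi:=\Psi_P$ satisfies $|\Psi-\Psi_{P_{j-2}}|\leq1$ on $\{\re w\geq-R_j\}$, and that $|f(v_j)-f_{P_j}(v_j^j)|\leq1$.

Set $w_j:=F(v_j)$ for $j\geq1$. For $j\geq2$, we then have
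\[ \re\Psi(w_j)=\re f(v_j)<-R_j-M_j-1, \]
while $\re\Psi\geq-R_j-M_j-1$ on $\{\re w\geq-R_j\}$. Hence $|w_j|>R_j$.

Now consider
\[ \tilde f:=F\circ\Psi\quad\text{and}\quad\tilde\gamma:=F\circ\gamma. \]
By \eqref{eqn:composition} and \eqref{eqn:final},
\[ S(\tilde f)\subset S(F)\cup\{w_1,w_2,\dots\}. \]
So $S(\tilde f)$ is discrete, and at most $k+3$ of its points have modulus less than $R_k$.

We have $\tilde f\circ F=F\circ f$ and $\Psi\circ\tilde f=f\circ\Psi$. So $F$ maps the fixed points of $f$ bijectively to those of $\tilde f$, and preserves their multipliers. If $s\in S(\tilde f)$, then $\Psi(s)$ is one of the points $v_0$, $\Psi(\eta\pm ic)$ and $f(v_j)$, all of which are attracted under $f$. Since $\tilde f^{n+1}(s)=F(f^n(\Psi(s)))$, the orbit of $s$ converges to one of two attracting fixed points of $\tilde f$.

The curve $\tilde\gamma$ satisfies $\tilde f(\tilde\gamma(t))=\tilde\gamma(t+1)$ and $\Psi(\tilde\gamma(t))=\gamma(t+1)$. The second identity shows that $\tilde\gamma$ is injective, tends to $\infty$ as $t\to+\infty$, and is unbounded as $t\to-\infty$. So $\tilde\gamma$ is a fixed ray of $\tilde f$ that accumulates at $\infty$. The points $\tilde\gamma(\tau-j)=F(\gamma(\tau-j))$ converge to a repelling fixed point of $\tilde f$.

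Since the points of $\tilde\gamma$ escape, it contains no singular values, and hence no critical points. Finally, $\tilde\gamma(t)=\gamma_0(t+1)+O(1)$ as $t\to+\infty$, by the definition of $G_P$. So the proof of Lemma~\ref{lem:extend}(a) shows that $\tilde\gamma\subset J(\tilde f)$.
\end{proof}

The construction leaves several natural questions open.
\begin{enumerate}
\item Is there an entire function of finite order with a nonlanding periodic ray?
\item Can a periodic ray accumulate on itself, and can its closure be an indecomposable continuum, as happens for the nonperiodic rays in \cite{RempeNonlanding}?
\item Which plane continua occur as accumulation sets of periodic rays?
\end{enumerate}
For the first question, one would have to replace the new asymptotic values by critical values of high multiplicity, since a function of finite order has only finitely many finite asymptotic values. For the second, the excursions would have to return to the tail of the ray, which Lemma~\ref{lem:left} rules out in our examples.

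\begin{thebibliography}{99}

\bibitem{BeniniFagella}
A.~M. Benini and N.~Fagella, \emph{A bound on the number of rationally invisible repelling orbits}, Adv. Math. \textbf{370} (2020); arXiv:1907.12310.

\bibitem{BeniniRempe}
A.~M. Benini and L.~Rempe, \emph{A landing theorem for entire functions with bounded post-singular sets}, Geom. Funct. Anal. \textbf{30} (2020), 1465--1530.

\bibitem{Deniz}
A.~Deniz, \emph{A landing theorem for periodic dynamic rays for transcendental entire maps with bounded post-singular set}, arXiv:1403.6598.

\bibitem{Devaney}
R.~L. Devaney, \emph{Knaster-like continua and complex dynamics}, Ergodic Theory Dynam. Systems \textbf{13} (1993), 627--634.

\bibitem{DevaneyJarque}
R.~L. Devaney and X.~Jarque, \emph{Indecomposable continua in exponential dynamics}, Conform. Geom. Dyn. \textbf{6} (2002), 1--12.

\bibitem{DH}
A.~Douady and J.~H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. Orsay, 1984/85.

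\bibitem{EL}
A.~\`E. Eremenko and M.~Yu. Lyubich, \emph{Examples of entire functions with pathological dynamics}, J. London Math. Soc. (2) \textbf{36} (1987), 458--468.

\bibitem{Milnor}
J.~Milnor, \emph{Dynamics in one complex variable}, third ed., Annals of Mathematics Studies 160, Princeton University Press, 2006.

\bibitem{DLMF}
F.~W.~J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PardoSimon}
L.~Pardo-Sim\'on, \emph{Splitting hairs with transcendental entire functions}, arXiv:1905.03778.

\bibitem{RempeLanding}
L.~Rempe, \emph{A landing theorem for periodic rays of exponential maps}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2639--2648.

\bibitem{RempeNonlanding}
L.~Rempe, \emph{On nonlanding dynamic rays of exponential maps}, Ann. Acad. Sci. Fenn. Math. \textbf{32} (2007), 353--369; arXiv:math/0511588.

\bibitem{RempeSiegel}
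L.~Rempe, \emph{Siegel disks and periodic rays of entire functions}, J. Reine Angew. Math. \textbf{624} (2008), 81--102.

\bibitem{SZ}
D.~Schleicher and J.~Zimmer, \emph{Periodic points and dynamic rays of exponential maps}, Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003), 327--354.

\bibitem{TanLei}
Tan Lei, \emph{Similarity between the Mandelbrot set and Julia sets}, Comm. Math. Phys. \textbf{134} (1990), 587--617.

\end{thebibliography}

\end{document}
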